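\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ra{\rightarrow}
\def\RE{\mathop{\rm Re}}
\def\cF{{\cal F}}
\def\cT{{\cal T}}

\begin{document}

\title{RENORMALON RESIDUES WITH OPTIMAL CONVERGENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under stated analyticity assumptions, the residue of a renormalon with any finite number of exponents is expressed as the limit of a geometrically convergent sequence built from the perturbative coefficients. The rate is independent of the values of the exponents, and no method can improve on it.
\end{abstract}

\section{Introduction}

Perturbative series in gauge theories diverge, and renormalons are one reason. If the Adler function is written as
\be
D(\alpha)=\sum_{n=0}^{\infty}a_n\alpha^{n+1},
\ee
a renormalon at the point $b_0$ of the Borel plane contributes to $a_n$ the terms
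\be
n!\,b_0^{-n}\sum_j K_j\,n^{-\lambda_j-1}\,[1+O(1/n)].
\label{large}
\ee
The renormalization group fixes $b_0$ and the exponents $\lambda_j$, but not the constants $K_j$. Lee showed that these constants are limits of sequences whose $N$th element is calculable from $a_0,\dots,a_N$ \cite{lee97,lee99}. The error of his sequences is a power of $1/N$. For the first ultraviolet (UV) renormalon of three-flavor QCD it is about $N^{-0.25}$.

Later sum rules \cite{hoang,komijani} take the expansion of the singular term as an input. For the Adler function this expansion contains a Wilson coefficient, whose first unknown term again leaves a power error. Costin and Dunne \cite{cd} showed that a singularity with one exponent besides the regular part can be removed by a fractional integral and a conformal map, which gives geometric convergence in that case. A fractional integral, however, leaves the differences between singular exponents unchanged. It therefore does not remove the UV renormalon or the second infrared (IR) renormalon, where operator mixing produces many exponents \cite{bbk,bhj}.

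In this paper we remove a singularity with any finite number of exponents, logarithms included. We obtain a sequence whose error falls like $q^N$, up to subexponential factors, with $q<1$. It needs no corrections to the Wilson coefficients. We also prove that $q$ is the best rate that any method, linear or not, can guarantee. For the first IR and UV renormalons we find $q$ and the sequence in closed form, and we then extend the result to all higher renormalons.

\section{Singularities of the Borel transform}

Let $b_0$ be the position of the renormalon, and put $x=b/b_0$ and $t=1-x$. The Borel transform is
\be
F=\widetilde D(b_0x)=\sum_{n=0}^{\infty}f_nx^n,\qquad f_n=\frac{a_nb_0^n}{n!}.
\ee
We regard $F$ as a function of $x$ or of $t$, as convenient.

Let $\Lambda=\{\lambda_0,\dots,\lambda_{m-1}\}$, $m\ge2$, be a list of complex exponents, with repetitions allowed. The regular part of $F$ counts as an exponent $0$. When no two exponents differ by an integer, the singularity has the form
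\be
F=\sum_{j=0}^{m-1}t^{\lambda_j}H_j(t).
\label{generic}
\ee
Otherwise logarithms may appear. To include them, let $\chi(\nu)=1$ for $\nu=0,1,2,\dots$ and $\chi(\nu)=0$ otherwise, and put $n_\Lambda(\nu)=\sum_j\chi(\nu-\lambda_j)$. The general form, familiar from regular singular points of differential equations, is then
\be
F=\sum_\nu\ \sum_{0\le k<n_\Lambda(\nu)}d_{\nu k}\,t^\nu\ln^kt .
\label{local}
\ee
The exponents $\nu$ fall into finitely many families with integer spacing.

We take $\lambda_0$ to be the lowest exponent of any one family, so that $n_\Lambda(\lambda_0-1)=0$. If it occurs $\kappa+1$ times in $\Lambda$, its residue is defined by
\be
\widehat D=d_{\lambda_0\kappa}.
\ee
In Eq.~\ref{generic} any of the exponents may serve as $\lambda_0$, whether dominant or not. There $\widehat D=H_0(0)$, and $K_0=\widehat D/\Gamma(-\lambda_0)$.

We need two domains in the $t$-plane. The domain $U$ is star-shaped about $t=0$ and does not contain $t=1$. The domain $V$ is star-shaped about $t=1$, does not contain $t=0$, and contains $U\setminus(-\infty,0]$. Let $\cF_\Lambda$ be the space of functions with the following properties:
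\begin{itemize}
\item[(A)] $F$ is analytic in $V$;
\item[(B)] $F$ can be continued along every path in $U\setminus\{0\}$ that starts on the positive $t$-axis;
\item[(C)] $F$ is given for small $t$ by a convergent expansion of the form of Eq.~\ref{local}.
\end{itemize}
No bound on the growth of $F$ is imposed. Condition (A) is the usual analyticity on the first sheet. For Eq.~\ref{generic}, condition (C) says that the $H_j$ are analytic at $t=0$. Condition (B) follows from (C) when $U$ is a small disk.

These conditions express the standard picture of renormalons, but they have not been proved in QED or QCD. They are the assumptions of this paper. Condition (C) goes beyond the leading power that is needed to define Lee's sequence, and we shall see that without some such condition no rate of convergence can be guaranteed.

\section{Moving the exponents}

For $\RE c>0$ and $\RE c'>0$ define an operator $J_{c,c'}$ on Taylor coefficients by
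\be
J_{c,c'}:\quad f_n\ \mapsto\ \frac{\Gamma(n+c)}{\Gamma(n+c')}\,f_n ,\qquad \sigma=c'-c .
\label{J}
\ee
Suppose that $\Lambda$ contains $0$. Let $\Lambda_\sigma$ be the list obtained by keeping one entry $0$ fixed and adding $\sigma$ to all the other entries, so that
\be
n_{\Lambda_\sigma}(\nu+\sigma)=n_\Lambda(\nu)-\chi(\nu)+\chi(\nu+\sigma).
\label{count}
\ee
We shall show that
\be
J_{c,c'}:\ \cF_\Lambda\ra\cF_{\Lambda_\sigma}\quad\mbox{is a bijection.}
\label{bij}
\ee
Since the inverse of $J_{c,c'}$ is $J_{c',c}$, it is enough to show that $J_{c,c'}$ maps $\cF_\Lambda$ into $\cF_{\Lambda_\sigma}$.

Take first $\RE\sigma>0$, and write $J=J_{c,c'}$. Euler's beta integral gives
\be
JF(x)=\frac{x^{1-c'}}{\Gamma(\sigma)}\int_0^x(x-y)^{\sigma-1}y^{c-1}F(y)\,dy .
\label{int}
\ee
The substitution $y=vx$, $0\le v\le1$, shows that (A) is preserved, because $V$ is star-shaped about $x=0$.

For (B) we use a standard deformation of the contour. Let $Y$ be a domain that does not contain $x=0$. Let $x_1>0$ be a point of $Y$ such that $F$ is analytic on $[0,x_1]$ and $Y\cap[0,x_1]$ is connected. Suppose that $F$ can be continued along every path in $Y$ from $x_1$, and let $x(\theta)$, $0\le\theta\le1$, be a smooth path of this kind. Choose a smooth $\theta$-dependent vector field with compact support in $Y$, equal to $dx/d\theta$ in a small disk about $x(\theta)$. Its flow consists of diffeomorphisms of the plane. It carries $[0,x_1]$ into simple arcs from $0$ to $x(\theta)$, which are straight near both ends.

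Each point of the segment either stays at rest or moves inside $Y$. Hence $F$ has a branch on each arc that varies continuously with $\theta$. So do $y^{c-1}$ and $(x-y)^{\sigma-1}$, since the interior of a simple arc avoids its end points. The integral along the arc is analytic in the end point $x$, and by Cauchy's theorem nearby values of $\theta$ give the same analytic function. Thus $JF$ can also be continued along every path in $Y$ from $x_1$. The choice $Y=U\setminus\{t=0\}$ proves that (B) is preserved.

For (C) put $y=1-\tau$ in Eq.~\ref{int}, so that $\tau$ runs from $t$ to $1$. The factors $x^{1-c'}$ and $y^{c-1}$ are analytic and equal to $1$ at the renormalon, so they do not change the form of Eq.~\ref{local}. Fix a small $r>0$, below the radius of convergence of the expansion of $y^{c-1}F$. The integral over $r\le\tau\le1$ is analytic at $t=0$, which is allowed because $0\in\Lambda_\sigma$. For the remaining part, with $0<t<r$, we use
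\be
\frac1{\Gamma(\sigma)}\int_t^r(\tau-t)^{\sigma-1}\tau^\mu d\tau
=\frac{\Gamma(-\mu-\sigma)}{\Gamma(-\mu)}\,t^{\mu+\sigma}
+\frac1{\Gamma(\sigma)}\sum_{p=0}^\infty\frac{(1-\sigma)_p}{p!}\,
\frac{r^{\mu+\sigma-p}}{\mu+\sigma-p}\,t^p .
\label{power}
\ee
Here $(a)_p$ is the rising factorial. For $\RE(\mu+\sigma)<0$ this follows on writing the integral as $\int_t^\infty-\int_r^\infty$. It extends by analyticity to all $\mu$ with $\chi(\mu+\sigma)=0$.

Each term of Eq.~\ref{local} can be written as
\be
\tau^\nu\ln^k\tau=\frac{k!}{2\pi i}\oint_{|\mu-\nu|=\eta}\frac{\tau^\mu\,d\mu}{(\mu-\nu)^{k+1}} .
\label{circle}
\ee
There are finitely many families, so one small $\eta$ can be chosen such that $\mu+\sigma$ is never an integer for $0<|\mu-\nu|\le\eta$. Now insert Eq.~\ref{power}. Its second term gives a power series in $t$. In the first term, $\Gamma(-\mu-\sigma)$ has a pole of order $\chi(\nu+\sigma)$ at $\mu=\nu$, and $1/\Gamma(-\mu)$ has a zero of order $\chi(\nu)$. This term therefore gives $t^{\nu+\sigma}$ times a polynomial in $\ln t$ of degree at most
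\be
k-\chi(\nu)+\chi(\nu+\sigma)<n_{\Lambda_\sigma}(\nu+\sigma),
\label{degree}
\ee
where we used Eq.~\ref{count}.

On the circles of Eq.~\ref{circle} the denominators $\mu+\sigma-p$ are bounded away from zero, and
\be
\frac{\Gamma(-\mu-\sigma)}{\Gamma(-\mu)}
=\frac{\sin\pi\mu}{\sin\pi(\mu+\sigma)}\,\frac{\Gamma(1+\mu)}{\Gamma(1+\mu+\sigma)}
\ee
stays bounded as $\RE\nu\ra\infty$. The sums over $\nu$ and $p$ thus converge absolutely for $0<|t|<r$. This proves (C) for $JF$, with the list $\Lambda_\sigma$.

Next consider $\sigma=-1$, for which
\be
J_{c+1,c}=c-(1-t)\frac{d}{dt}.
\label{deriv}
\ee
This operator clearly preserves (A) and (B). By Eq.~\ref{count}, $n_{\Lambda_{-1}}(\nu-1)$ equals $n_\Lambda(\nu)$, except at $\nu=0$, where it is smaller by one. At $\nu=0$ differentiation lowers the power of $\ln t$ by one. Since also $n_{\Lambda_{-1}}(\nu)\ge n_\Lambda(\nu)$, condition (C) holds with the list $\Lambda_{-1}$.

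For general $\sigma$, choose an integer $l\ge0$ with $\RE\sigma+l>0$ and write
\be
J_{c,c'}=J_{c'+1,c'}\cdots J_{c'+l,c'+l-1}\,J_{c,c'+l}.
\ee
Every factor has been treated above, so Eq.~\ref{bij} is proved.

We also need the effect of $J_{c,c'}$ on a residue. Let $\nu$ be the lowest exponent of its family, let $k=n_\Lambda(\nu)-1$, and suppose that $\nu+\sigma$ is not an integer. Note that $\nu$ cannot be a positive integer, because $0\in\Lambda$. The power series in $t$ do not contribute at the exponent $\nu+\sigma$. By Eq.~\ref{degree}, only $t^\nu\ln^kt$ contributes to the highest allowed power of $\ln t$ there. Evaluating the contour integral, we find that the residue at $\nu+\sigma$ is the residue at $\nu$ multiplied by
\be
\frac{\Gamma(-\nu-\sigma)}{\Gamma(-\nu)}\quad(\nu\ne0),\qquad\qquad
-k\,\Gamma(-\sigma)\quad(\nu=0).
\label{rule}
\ee
This is derived for $\RE\sigma>0$, but it holds for all $\sigma$ with $\nu+\sigma$ noninteger. Indeed, Eq.~\ref{deriv} multiplies the residue at a noninteger exponent $\nu'$ by $-\nu'=\Gamma(1-\nu')/\Gamma(-\nu')$, and these factors telescope.

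\section{The residue}

Multiplication by $t^\lambda$ is a bijection that shifts every exponent, whereas $J_{c,c'}$ shifts all but one. Together they can move a single exponent. Put
\be
\delta_j=\lambda_j-\lambda_0,\qquad \sigma_j=\delta_j-\frac jm,\qquad j=1,\dots,m-1,
\ee
and fix $c>0$ with $c+\RE\sigma_j>0$ for all $j$. Define
\be
S_j=t^{j/m}\,J_{c,\,c+\sigma_j}\,t^{-\delta_j},\qquad
\cT=S_{m-1}\cdots S_1\,t^{-\lambda_0}.
\label{T}
\ee
The operator $S_j$ sends one exponent $\delta_j$ to $0$, holds it there, and then sends it to $j/m$. Every other exponent is shifted by $-\delta_j+\sigma_j+j/m=0$. Hence $\cT$ is a bijection of $\cF_\Lambda$ onto $\cF_{\Lambda_*}$, where
\be
\Lambda_*=\{0,\,1/m,\,\dots,\,(m-1)/m\}.
\ee

The alternation of fractional integrals with powers is borrowed from the middle convolution of Katz \cite{katz}, whose effect on connection coefficients is described by Oshima \cite{oshima}. Similar products take hyper-Bessel operators to $m$th derivatives in Dimovski's transmutations \cite{kiryakova}. Here $F$ need not satisfy any differential equation.

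The residue $\widehat D$ sits at the exponent $0$ of $t^{-\lambda_0}F$. This exponent remains the lowest of its family at every step, since $0<j/m<1$. Apply Eq.~\ref{rule} with $\nu=-\delta_j$ and $\nu+\sigma=-j/m$. For $\delta_j\ne0$ the residue is multiplied by $\Gamma(j/m)/\Gamma(\delta_j)$, which is finite and nonzero because $\delta_j$ is not a negative integer. For $\delta_j=0$ it is multiplied by $-k\,\Gamma(j/m)$, with $k=\kappa,\kappa-1,\dots,1$ in turn. With $\Phi=\cT F$ we therefore have
\be
\widehat D=C\,\Phi\big|_{t=0},\qquad
C=\frac{(-1)^\kappa}{\kappa!}\,
\frac{\prod_{j:\,\delta_j\ne0}\Gamma(\delta_j)}{\prod_{j=1}^{m-1}\Gamma(j/m)} .
\label{C}
\ee

For the list $\Lambda_*$, Eq.~\ref{local} is simply a power series in $s=t^{1/m}$. Thus $\Phi$ returns to itself after $m$ turns about $t=0$, and by (A) and (B) it is analytic in
\be
\Sigma=\{s:\ s^m\in U\}\ \cup\ \{t^{1/m}:\ t\in V\},
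\label{Sigma}
\ee
where the second set uses the principal root. Conversely, every analytic function on $\Sigma$ defines an element of $\cF_{\Lambda_*}$.

The two sets in Eq.~\ref{Sigma} are simply connected. Their intersection is the image of $U\setminus(-\infty,0]$, which is connected. So $\Sigma$ is simply connected, and it omits the point $\exp(2\pi i/m)$. Let $z$ be the Riemann map of $\Sigma$ onto the unit disk, normalized by
\be
z=0\ \ \mbox{at}\ s=1,\qquad z=q>0\ \ \mbox{at}\ s=0 .
\ee
The renormalon is now a regular point $q<1$ inside the disk. Moreover, $F\mapsto\Phi$ is a bijection of $\cF_\Lambda$ onto the space of \emph{all} analytic functions in the disk.

Expand $\Phi=\sum_n\phi_nz^n$ and define
\be
\widehat D_N=C\sum_{n=0}^N\phi_n\,q^n .
\label{seq}
\ee
Each factor in Eq.~\ref{T}, and the change of variable from $x$ to $z$, acts on Taylor coefficients by a triangular matrix with nonzero diagonal. Hence $\phi_0,\dots,\phi_N$ and $a_0,\dots,a_N$ determine each other linearly. For $q<\rho<1$, Cauchy's estimate gives
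\be
|\widehat D-\widehat D_N|\le|C|\,\max_{|z|=\rho}|\Phi|\ \frac{(q/\rho)^{N+1}}{1-q/\rho}.
\label{upper}
\ee

To see that nothing better is possible, let $E_N(a_0,\dots,a_N)$ be any sequence of estimates of $\widehat D$. We perturb $\Phi$ by powers of $z$, as is done for function values in Ref.~\cite{cd}. Prescribe $a_0,\dots,a_{N_0}$ arbitrarily, and let $P(z)$ be the corresponding Taylor polynomial of $\Phi$. Choose an integer $L$ with $q^L\le1/3$, put $N_i=N_0+iL$, and take
\be
\Phi=P(z)+\sum_{i=0}^\infty\epsilon_i\,z^{N_i+1},\qquad\epsilon_i=\pm1 .
\label{bad}
\ee
For every choice of signs this comes from some $F\in\cF_\Lambda$. The estimate $E_{N_i}$ depends only on $\epsilon_0,\dots,\epsilon_{i-1}$. We can therefore choose the signs successively so that
\be
\Big|\,E_{N_i}/C-P(q)-\sum_{j\le i}\epsilon_j\,q^{N_j+1}\Big|\ge q^{N_i+1}.
\ee
The terms with $j>i$ add up to at most $q^{N_i+1}/2$ in modulus. For this one function $F$ we thus have
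\be
|\widehat D-E_{N_i}|\ge\tfrac12|C|\,q^{N_i+1}\qquad\mbox{for all}\ i.
\label{lower}
\ee

Letting $\rho\ra1$ in Eq.~\ref{upper}, we arrive at the main result:
\be
\min_{\{E_N\}}\ \sup_{F\in\cF_\Lambda}\ \limsup_{N\ra\infty}|\widehat D-E_N|^{1/N}=q ,
\label{main}
\ee
\emph{and the minimum is attained by the linear sequence of Eq.~\ref{seq}. The rate $q<1$ depends only on $U$, $V$ and the number $m$ of exponents.}

The same argument shows why a condition like (C) is needed. Let $V$ be the cut plane of the next section, and let $\zeta$ be its Riemann map, with $\zeta=0$ at $t=1$ and $\zeta\ra1$ as $t\ra0$. The functions
\be
F=t^{\lambda_0}\sum_i\epsilon_i\,3^{-i}\zeta^{N_i+1}
\ee
satisfy (A) and have a well defined leading residue. Suitable signs make the error of $E_{N_i}$ at least $3^{-i}/2$, however fast the $N_i$ grow. With the leading power alone, every method can therefore be arbitrarily slow.

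\section{Renormalons in QED and QCD}

Put $u=-\beta_0b$, where $\beta_0,\beta_1$ are the first coefficients of the $\beta$ function in the conventions of Ref.~\cite{lee97}. The first IR and UV renormalons are at $u_0=2$ and $u_0=-1$. For $V$ we take the $u$-plane cut along $u\le-1$ and $u\ge2$, the domain used by Caprini and Fischer \cite{cf}. The functions $H_j$ have renormalons of their own, expected at integer distances from $u_0$. For $U$ we therefore take the plane cut along the real axis for $|u-u_0|\ge1$.

Both renormalons are described by the variable
\be
\xi=\frac1{|u_0|\,t}.
\ee
It maps $U$ onto the complement of $[-1,1]$ in the Riemann sphere, and $V$ onto the plane cut along $(-\infty,1/3]$. The origin of the Borel plane is at $\xi=1/|u_0|$.

The Chebyshev polynomial $T_m$ maps the complement of $[-1,1]$ onto itself as an $m$-fold cover, branched only at infinity. Hence
\be
\xi=T_m(w),\qquad w=\cos\Big(\frac1m\arccos\xi\Big),
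\ee
defines a conformal map of the first set in Eq.~\ref{Sigma} onto the complement of $[-1,1]$ in the $w$-sphere. We choose the branch with $w>1$ for small positive $s$. This branch is analytic on $V$, and it maps the remaining part of $\Sigma$, namely $1/3<\xi\le1$, one to one onto $w_*<w\le1$. The end point $w_*$ and the image $w_0$ of the origin are
\be
w_*=\cos\Big(\frac1m\arccos\frac13\Big),\qquad
w_0=\cos\Big(\frac1m\arccos\frac1{|u_0|}\Big).
\ee

Thus $\Sigma$ is conformally the $w$-sphere cut along $[-1,w_*]$, with the renormalon at $w=\infty$. The function $h=\sqrt{(w-w_*)/(w+1)}$ maps it onto the right half plane, and we obtain
\be
z=\frac{h-h_0}{h+h_0},\qquad q=\frac{1-h_0}{1+h_0},\qquad
h_0=\sqrt{\frac{w_0-w_*}{w_0+1}}\,.
\label{q}
\ee
The inverse map is rational:
\be
x=1-\frac1{|u_0|\,T_m(w)},\qquad w=\frac{w_*+h^2}{1-h^2},\qquad h=h_0\,\frac{1+z}{1-z}.
\label{inverse}
\ee
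The sequence of Eq.~\ref{seq} is therefore found by elementary operations on power series.

The first IR renormalon has $\Lambda=\{-\delta,0\}$, with $\delta=1-2\beta_1/\beta_0^2$ \cite{mueller,lee97}, so that $F=t^{-\delta}H_0+H_1$ for noninteger $\delta$. Lee's sequence consists of the partial sums of $t^\delta F$ in the variable $u/(1+u)$, evaluated at $2/3$. For $H_1(0)\ne0$, Darboux's theorem gives its error as
\be
\frac{H_1(0)}{\Gamma(1-\delta)}\Big(\frac3N\Big)^{\delta}\,[1+O(1/N)],
\ee
where $\delta=209/81$ in three-flavor QCD. In its place we now have
\be
\sum_n\phi_nz^n=\sqrt{1-x}\,\sum_n\frac{\Gamma(n+c)}{\Gamma(n+c+\delta-\frac12)}\,\frac{a_nb_0^n}{n!}\,x^n,
\qquad
K_0=\frac1{\sqrt\pi}\sum_n\phi_nq^n ,
\ee
with $x$ given by Eq.~\ref{inverse} for $m=2$, $w_*=\sqrt{2/3}$ and $w_0=\sqrt3/2$. The rate is $q\simeq0.720$, for any number of flavors. The formula also holds for negative noninteger $\delta$, which occurs in QED with few flavors. In this two-exponent case the operator $\cT$ reduces to a fractional integral of the kind used in Ref.~\cite{cd}. What is added here is the explicit map and the sharp rate for the residue.

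For the first UV renormalon of QCD, Beneke, Braun and Kivel \cite{bbk} found seven powers of $n$ in Eq.~\ref{large}. With three flavors the two largest differ by only $0.253$, which is the origin of the slow convergence mentioned in the Introduction. Taking these seven powers and the regular part for $\Lambda$, we have $m=8$. Each of the four normalizations associated with four-quark operators is then obtained at the rate $q\simeq0.857$. If no logarithms accompany the powers that differ by integers, those powers can be merged. For three flavors this gives $m=6$ and $q\simeq0.814$. The values of Eq.~\ref{q} for several $m$ are listed in Table~1.

\begin{table}[ht]
\caption{The optimal rate $q$ for the first IR and UV renormalons with $m$ exponents, the regular part included}
\vspace{0.3cm}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
&$m=2$&$m=3$&$m=4$&$m=5$&$m=6$&$m=7$&$m=8$\\ \hline
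IR&.720&.805&.850&.878&.898&.912&.922\\ \hline
UV&.535&.662&.734&.781&.814&.839&.857\\ \hline
\end{tabular}
\end{table}

These rates are asymptotic, and the constant in Eq.~\ref{upper} depends on the unknown $F$. The present determination of the IR residue in QCD rests on four calculated coefficients \cite{benitez}. At such low order the new sequence need not be more accurate than the old one, and we claim no new numerical value.

\section{Higher renormalons}

A higher renormalon lies on a cut of the first sheet. The one at $u=3$, for example, has nine exponents from four-quark operators alone in three-flavor QCD \cite{bhj}. To reach it we replace (B) by the usual assumption of resurgence:
\begin{itemize}
\item[(B$'$)] $F$ can be continued along every path that starts near the origin and avoids the integer values of $u$.
\end{itemize}
We keep (A), with $V$ the cut $u$-plane of the last section. Let $u_0$ be any renormalon, $x=u/u_0$, and let $Y$ be the $x$-plane with the integer values of $u$ removed.

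We approach $x=1$ along an arc $\gamma$, the graph over $[0,1]$ of a smooth nonnegative function. This function vanishes near both ends and is positive at the removed points in between. Condition (C) now refers to the branch of $F$ reached along $\gamma$.

Equations~\ref{bij} and \ref{rule} hold for this class too. The proof for (A) is unchanged, and the deformation of the contour applies to the present $Y$. On the last, real part of $\gamma$, the function $JF$ is given by Eq.~\ref{int} integrated along $\gamma$. The powers there are principal, since $\RE y>0$ and $\RE(x-y)>0$ along the arc. The proof for (C) is thus also unchanged, except that the integral from $\tau=r$ to $\tau=1$ follows $\gamma$. Hence $\cT$ is again a bijection onto the class with the list $\Lambda_*$, and Eq.~\ref{C} holds.

It remains to identify $\Sigma$. Let $g$ be the loop that follows $\gamma$, circles $x=1$ once, and returns along $\gamma$. The germ of $\Phi$ near the origin is unchanged by $g^m$ and by all loops in $V\cap Y$. So $\Phi$ is single valued on the covering of $Y$ that belongs to the subgroup generated by these loops.

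This covering contains a copy of $V\cap Y$, whose punctures we fill in. It also contains a cover of a punctured disk about $x=1$, reached along $\gamma$. That cover has exactly $m$ sheets, because the winding number about $x=1$ of every loop in the subgroup is a multiple of $m$. We fill in its puncture with the coordinate $s$, and call the resulting surface $\Sigma$. The analytic functions on $\Sigma$ are precisely those that satisfy (A), (B$'$) and (C) with the list $\Lambda_*$.

Filling the punctures makes every generator of the subgroup contractible, so $\Sigma$ is simply connected. The nonconstant analytic function $x$ on $\Sigma$ omits infinitely many values. By the uniformization theorem and Picard's theorem, $\Sigma$ is therefore conformally a disk. Let $z$ be the disk coordinate that vanishes at the origin of the Borel plane and equals $q>0$ at the renormalon. The derivation of Eqs.~\ref{seq}--\ref{main} then applies word for word.

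Consequently \emph{Eq.~\ref{main} holds for every renormalon under (A), (B$'$) and (C)}, with a rate $q<1$ that depends only on $u_0$ and $m$. No subtraction of the lower renormalons is needed, nor any knowledge of their exponents. For the first two renormalons, (B$'$) implies (B), so this rate is at most the one in Table~1.

We have no closed form for the optimal map in this case, but an elementary map already gives geometric convergence. The function $\Phi$ is analytic near $s=0$, near $s=1$, and in the sector $-\pi/m<\arg s<0$, which is the image of the upper half of the $x$-plane. Join $s=1$ to $s=0$ by a circular arc inside the sector, and enclose it in a crescent bounded by two circular arcs, thin enough that $\Phi$ is analytic there. The Riemann map of the crescent is a composition of M\"obius maps and a power. Using it for $z$ in Eq.~\ref{seq} gives an explicit sequence for the residue, which obeys Eq.~\ref{upper} with the corresponding $q<1$.

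\end{document}
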